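\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}_\mathbb{C}}
\newcommand{\HC}{\mathcal{H}_\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Self-adjointness of magnetic operators on fractals]{An elementary proof of self-adjointness for magnetic Schr\"odinger operators on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hinz and Teplyaev that magnetic energy forms on the Sierpinski gasket are closed and define self-adjoint Schr\"odinger operators. Its only tools are the triangle inequality and the Riesz representation theorem. We also correct the statement: the domain of the Laplacian is always a form core, but it is a domain of essential self-adjointness if and only if the vector potential has square integrable divergence. The same method applies to Dirac operators and to unbounded vector potentials on resistance spaces.
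\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to prove, by elementary means, that the magnetic Schr\"odinger operator
\begin{equation}\label{E:intro}
H^{a,V}=(-i\partial-a)^\ast(-i\partial-a)+V
\end{equation}
on a fractal is self-adjoint and that its quadratic form is closed. Here $\partial$ is the derivation that Cipriani and Sauvageot \cite{CS03} associate with a Dirichlet form, $a$ is a real vector field of bounded length, and $V$ is a bounded real function. The result is the main theorem of Hinz and Teplyaev \cite[Theorem 4.1]{HT}. Like them we work on the Sierpinski gasket with the Kusuoka measure $\nu$ and its Laplacian $\Delta_\nu$, and turn to other spaces at the end.

The proof in \cite{HT} expands the magnetic form, shows that the terms containing $a$ and $V$ are infinitesimally bounded relative to the energy, and applies the KLMN theorem \cite[Theorem X.17]{RS}, which in turn rests on the representation theorem for closed forms. The survey \cite{HTs} states the result for local Dirichlet forms with energy densities. Hinz and Rogers \cite{HR} treat unbounded vector potentials and singular reference measures on resistance spaces, by a covering argument followed by the KLMN theorem, and \cite{HKMRS} studies the spectra of the resulting operators on the gasket. In \cite{H15} closed magnetic forms are constructed for more general Markov processes by means of a Feynman-Kac-It\^o formula.

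We do not expand the form. By the triangle inequality $-i\partial-a$ and $\partial$ have equivalent graph norms, so the form is closed. The Riesz theorem then shows that a shift of \eqref{E:intro} is surjective, and a surjective symmetric operator is self-adjoint. No relative form bound, perturbation theorem, representation theorem for forms or spectral theory is needed, and no result of \cite{HT} is used. The ideas are classical. They underlie the Friedrichs extension and von Neumann's theorem on $T^\ast T$, see \cite[Section X.3]{RS} and \cite[Chapter VI]{Kato}, and in Euclidean space it is customary to work with the magnetic gradient as a closed operator, see \cite{Si79}. We give the argument in full rather than quote these results.

Two clauses of \cite[Theorem 4.1]{HT}, as worded in the arXiv version, are false and have to be amended. First, $H^{a,V}$ is called non-negative definite. This fails for $a=0$ and $V=-1$, as the constant functions show. The correct bound is $H^{a,V}\geq\essinf V$. Second, $\dom\Delta_\nu$ is said to be a domain of essential self-adjointness for $H^{a,V}$. What the KLMN theorem provides is that $\dom\Delta_\nu$ is a \emph{form} core, and we prove this under the original hypotheses. The literal assertion holds exactly when $a$ has square integrable divergence. We prove this too, and give an explicit potential for which it fails.

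Section \ref{S:vector} fixes the setting. Section \ref{S:magnetic} contains the main result, Theorem \ref{T:main}, and its complete proof. Essential self-adjointness is settled in Section \ref{S:domains}. The last two sections are supplements: Section \ref{S:Dirac} treats the Dirac operator of \cite[Theorem 3.1]{HT}, and Section \ref{S:other} recovers the first case of \cite[Theorem 4.1]{HR} without coverings and without a doubling condition.

Scalar products are linear in the first argument, and we abbreviate $Q(f,f)$ to $Q(f)$ for any form $Q$. A star always denotes the Hilbert space adjoint.

\section{Vector fields on the Sierpinski gasket}\label{S:vector}

We collect the standard definitions needed to state the theorem. Let $K=\bigcup_{j=1}^3\varphi_jK$ be the Sierpinski gasket with corners $p_1,p_2,p_3$, where $\varphi_j(x)=(x+p_j)/2$. Its \emph{energy form} is
\[\cE(f)=\lim_{n\to\infty}\Big(\frac53\Big)^n\sum_{\{x,y\}}|f(x)-f(y)|^2,\]
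the sum running over the edges of the $n$-th approximating graph. The real continuous functions of finite energy form a dense subalgebra $\cF$ of $C(K)$ containing $\one$, and we put $\FC=\cF+i\cF$. There is a constant $C$ such that
\begin{equation}\label{E:resistance}
|f(x)-f(y)|\leq C\,\cE(f)^{1/2},\qquad f\in\FC,\ x,y\in K.
\end{equation}
The \emph{energy measure} $\nu_{f,g}$ gives mass $(5/3)^n\cE(f\circ\varphi,g\circ\varphi)$ to the cell $\varphi K$, where $\varphi=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}$. The \emph{Kusuoka measure} is $\nu=\nu_{h_1,h_1}+\nu_{h_2,h_2}$, where $h_1,h_2$ is an $\cE$-orthonormal basis of the harmonic functions modulo constants. It is finite and nonatomic, it has full support, and every energy measure has a density with respect to it. We write $L_2$ for the complex space $L_2(K,\nu)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The form $(\cE,\cF)$ is a Dirichlet form with respect to $\nu$. In particular,
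\begin{equation}\label{E:complete}
\text{$\FC$ is dense in $L_2$ and complete in the norm $\cE(f)^{1/2}+\|f\|$.}
\end{equation}
Its generator is denoted by $\Delta_\nu$. For these facts see \cite{Ki01,Ku89,Str06,T08}.

The Hilbert space $\HC$ of \emph{vector fields} is obtained from $\FC\otimes\FC$ with
\[\langle f\otimes u,g\otimes v\rangle_\cH=\int_Ku\overline{v}\,d\nu_{f,g}\]
by dividing out null vectors and completing, see \cite{CS03,HRT,IRT}. Functions act on the second factor, and the action extends to bounded Borel functions. Complex conjugation acts on both factors, so that $\langle\omega,\eta\rangle_\cH=\langle\overline{\eta},\overline{\omega}\rangle_\cH$. The \emph{derivation} $\partial f=f\otimes\one$ satisfies
\begin{equation}\label{E:derivation}
\langle\partial f,\partial g\rangle_\cH=\cE(f,g)\quad\text{and}\quad\partial(fg)=f\partial g+g\partial f,\qquad f,g\in\FC.
\end{equation}
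The densities $u\overline{v}\,d\nu_{f,g}/d\nu$ extend to a pointwise scalar product $\Gamma_\cH:\HC\times\HC\to L_1(K,\nu)$, \cite[Section 2]{HRT}. With $|\omega|=\Gamma_\cH(\omega,\omega)^{1/2}$ we have $|\Gamma_\cH(\omega,\eta)|\leq|\omega||\eta|$ and
\begin{equation}\label{E:pointwise}
\langle u\omega,v\eta\rangle_\cH=\int_Ku\overline{v}\,\Gamma_\cH(\omega,\eta)\,d\nu
\end{equation}
for bounded Borel $u,v$. The space $\cH_\infty$ of \emph{real vector fields of bounded length} consists of all $a=\overline{a}\in\HC$ for which the essential supremum $\|a\|_\infty$ of $|a|$ is finite. By \eqref{E:pointwise},
\begin{equation}\label{E:bounded}
\|fa\|_\cH\leq\|a\|_\infty\|f\|,\qquad a\in\cH_\infty,\ f\in\FC.
\end{equation}

\section{Magnetic Schr\"odinger operators}\label{S:magnetic}

Let $a\in\cH_\infty$ and let $V\in L_\infty(K,\nu)$ be real. The \emph{magnetic gradient}
\[Tf:=-i\partial f-fa,\qquad f\in\FC,\]
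is a densely defined operator from $L_2$ to $\HC$. The \emph{magnetic form} is
\[\cE^{a,V}(f,g):=\langle Tf,Tg\rangle_\cH+\langle Vf,g\rangle,\qquad f,g\in\FC,\]
and $H^{a,V}:=T^\ast T+V$ is taken on its natural domain $\{f\in\FC:Tf\in\dom T^\ast\}$.

\begin{theorem}\label{T:main}
For every $a\in\cH_\infty$ and every real $V\in L_\infty(K,\nu)$ the following hold.
\begin{enumerate}
\item[(i)] The form $(\cE^{a,V},\FC)$ is closed.
\item[(ii)] The operator $H^{a,V}$ is self-adjoint, and it is the only self-adjoint operator associated with this form. It satisfies $H^{a,V}\geq\essinf V$, and $\dom\Delta_\nu$ is a form core for it.
\end{enumerate}
\end{theorem}

We first recall why the usual range criterion for self-adjointness holds. Nonreal $z$ will occur only in Section \ref{S:Dirac}.

\begin{lemma}\label{L:onto}
Let $S$ be an operator in a Hilbert space with $\langle Sf,g\rangle=\langle f,Sg\rangle$ for $f,g\in\dom S$. If $S+z$ and $S+\overline{z}$ are surjective for some $z\in\mathbb{C}$, then $S$ is densely defined and self-adjoint.
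\end{lemma}

\begin{proof}
Suppose that $\langle(S+z)f,v\rangle=\langle f,w\rangle$ for all $f\in\dom S$, and write $w=(S+\overline{z})g$. By symmetry $v-g$ is orthogonal to the range of $S+z$, so $v=g$. For $v=0$ this shows that only $w=0$ is orthogonal to $\dom S$. For general $v$ it shows that $\dom S^\ast\subset\dom S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $c=1+\|V\|_{L_\infty}$ and $Q=\cE^{a,V}+c\langle\cdot,\cdot\rangle$. The triangle inequality and \eqref{E:bounded} give
\begin{equation}\label{E:triangle}
\big|\,\|Tf\|_\cH-\cE(f)^{1/2}\big|\leq\|fa\|_\cH\leq\|a\|_\infty\|f\|.
\end{equation}
Since $1\leq V+c\leq2c$, the norm $Q^{1/2}$ is therefore equivalent to the complete norm in \eqref{E:complete}. So $(\FC,Q)$ is a Hilbert space, which is (i).

By the definition of $T^\ast$ we have, for $f\in\FC$ and $u\in L_2$,
\begin{equation}\label{E:associated}
\cE^{a,V}(f,g)=\langle u,g\rangle\ \text{ for all }g\in\FC\quad\Longleftrightarrow\quad f\in\dom H^{a,V}\ \text{ and }\ H^{a,V}f=u.
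\end{equation}
Thus $H^{a,V}$ represents the form, and in particular it is symmetric and bounded below by $\essinf V$. Given $u\in L_2$, the Riesz theorem in $(\FC,Q)$ provides $f$ with $Q(f,g)=\langle u,g\rangle$ for all $g\in\FC$, that is, $(H^{a,V}+c)f=u$. By Lemma \ref{L:onto} the operator $H^{a,V}$ is self-adjoint. Any self-adjoint operator representing the form is a restriction of $H^{a,V}$ by \eqref{E:associated}, hence equal to it.

Finally, let $g\in\FC$ be orthogonal to $\dom\Delta_\nu$ with respect to $\cE+\langle\cdot,\cdot\rangle$. Then $g$ is orthogonal in $L_2$ to the range of $1-\Delta_\nu=H^{0,0}+1$, so $g=0$. Hence $\dom\Delta_\nu$ is dense in $\FC$ for the norm in \eqref{E:complete}, and so for $Q^{1/2}$.
\end{proof}

\section{Operator domains}\label{S:domains}

We now decide when $\dom\Delta_\nu$ is a domain of essential self-adjointness. A vector field $a$ has \emph{square integrable divergence} if there is a function $\diverg a\in L_2$ with
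\[\langle a,\partial g\rangle_\cH=-\langle\diverg a,g\rangle,\qquad g\in\FC.\]
In \cite{HT} this function is denoted by $\partial^\ast a$.

\begin{theorem}\label{T:domain}
For $a$ and $V$ as in Theorem \ref{T:main} the following are equivalent.
\begin{enumerate}
\item[(i)] The field $a$ has square integrable divergence.
\item[(ii)] $\dom H^{a,V}=\dom\Delta_\nu$.
\item[(iii)] $\dom\Delta_\nu$ is a domain of essential self-adjointness for $H^{a,V}$.
\end{enumerate}
\end{theorem}

For this question we do need the familiar expansion of the magnetic form, cf.\ \cite[Proposition 4.1]{HT}.

\begin{lemma}\label{L:expand}
For $f\in\FC$ the function $Wf:=2i\Gamma_\cH(\partial f,a)+(|a|^2+V)f$ lies in $L_2$, and
\begin{equation}\label{E:expand}
\cE^{a,V}(f,g)=\cE(f,g)+\langle Wf,g\rangle-i\langle a,\partial(\overline{f}g)\rangle_\cH,\qquad g\in\FC.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|\Gamma_\cH(\partial f,a)|\leq\|a\|_\infty|\partial f|$. The cross terms in $\langle Tf,Tg\rangle_\cH$ are $i\langle\partial f,ga\rangle_\cH-i\langle fa,\partial g\rangle_\cH$. As $a$ is real, the Leibniz rule in \eqref{E:derivation} gives
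\[\langle a,\partial(\overline{f}g)\rangle_\cH=\langle fa,\partial g\rangle_\cH+\langle\partial f,ga\rangle_\cH.\]
So the cross terms equal $2i\langle\partial f,ga\rangle_\cH-i\langle a,\partial(\overline{f}g)\rangle_\cH$, and \eqref{E:pointwise} yields \eqref{E:expand}.
\end{proof}

The right hand side of \eqref{E:expand}, written in the language of distributions, serves as the definition of $\cE^{a,V}$ in \cite{HT}. The lemma therefore also confirms that the two definitions agree.

\begin{proof}[Proof of Theorem \ref{T:domain}]
Assume (i) and let $f\in\FC$. The last term in \eqref{E:expand} is $\langle if\diverg a,g\rangle$, and $f\diverg a\in L_2$ because $f$ is bounded. Hence $\cE^{a,V}(f,\cdot)$ is $L_2$-continuous if and only if $\cE(f,\cdot)$ is. By \eqref{E:associated} this is (ii). Since $H^{a,V}$ is self-adjoint, (ii) implies (iii). If (iii) holds, then $\one\in\dom\Delta_\nu\subset\dom H^{a,V}$, and \eqref{E:expand} with $f=\one$ shows that $g\mapsto\langle a,\partial g\rangle_\cH$ is $L_2$-continuous. This is (i).
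\end{proof}

These conditions can fail, and it does not help to intersect the two domains.

\begin{proposition}\label{P:example}
Let $h$ be the harmonic function with values $1,0,0$ at $p_1,p_2,p_3$, and let $a=\one_{\varphi_1K}\,\partial h$. Then $a\in\cH_\infty$. For every real $V\in L_\infty(K,\nu)$ we have $\one\notin\dom H^{a,V}$, and $H^{a,V}$ is not essentially self-adjoint on $\mathcal{D}:=\dom\Delta_\nu\cap\dom H^{a,V}$.
\end{proposition}

\begin{proof}
The field $a$ is real. It has bounded length because $\partial h$ is a linear combination of $\partial h_1$ and $\partial h_2$, and $|\partial h_1|^2+|\partial h_2|^2=1$. Put $q_j=\varphi_1(p_j)$. The values of $h$ at $q_1,q_2,q_3$ are $1,\frac25,\frac25$, so $h\circ\varphi_1=\frac25+\frac35h$. Since $h$ is harmonic, $\cE(h,\cdot)$ can be computed on the graph of level zero. Therefore
\[\langle a,\partial g\rangle_\cH=\nu_{h,g}(\varphi_1K)=\cE(h,g\circ\varphi_1)=2\overline{g(q_1)}-\overline{g(q_2)}-\overline{g(q_3)},\qquad g\in\FC.\]
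Let $f\in\mathcal{D}$. By \eqref{E:expand} there is some $u\in L_2$ such that
\[2f(q_1)\overline{g(q_1)}-f(q_2)\overline{g(q_2)}-f(q_3)\overline{g(q_3)}=\int_Ku\overline{g}\,d\nu\]
for all $g\in\FC$, and by density for all continuous $g$. As $\nu$ has no atoms, $f$ vanishes at $q_1,q_2,q_3$. In particular $\one\notin\mathcal{D}$, that is, $\one\notin\dom H^{a,V}$.

By \eqref{E:resistance} we now have $\sup_K|f|\leq C\,\cE(f-\one)^{1/2}$ for $f\in\mathcal{D}$, so $\one$ is not in the closure of $\mathcal{D}$ in $(\FC,Q)$. Choose $g\neq0$ that is $Q$-orthogonal to $\mathcal{D}$. Then $g$ is orthogonal in $L_2$ to $(H^{a,V}+c)\mathcal{D}$. Since $H^{a,V}+c$ is surjective, $H^{a,V}$ cannot be the closure of its restriction to $\mathcal{D}$.
\end{proof}

\begin{remark}
The points $q_2$ and $q_3$ are not corners of $K$. The obstruction is thus caused by the divergence of $a$ in the interior, and not merely by boundary conditions.
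\end{remark}

\section{Dirac operators}\label{S:Dirac}

For $a\in\cH_\infty$ consider the operator
\[D^a(f,\omega):=(T^\ast\omega,Tf),\qquad(f,\omega)\in\FC\oplus\dom T^\ast,\]
in $L_2\oplus\HC$. For $a=0$ we have $T^\ast=-i\diverg$, and the next result is \cite[Theorem 3.1]{HT}, which goes back to \cite{CS03}.

\begin{theorem}\label{T:Dirac}
The operator $D^a$ is self-adjoint.
\end{theorem}

\begin{proof}
It is symmetric by the definition of $T^\ast$. Let $z=\pm i$ and $(u,\eta)\in L_2\oplus\HC$. By Theorem \ref{T:main} (i) and the Riesz theorem there is some $f\in\FC$ with
\[\langle Tf,Tg\rangle_\cH+\langle f,g\rangle=\langle\eta,Tg\rangle_\cH-\langle zu,g\rangle,\qquad g\in\FC.\]
Then $\omega:=z(Tf-\eta)$ lies in $\dom T^\ast$ and satisfies $T^\ast\omega+zf=u$ and $Tf+z\omega=\eta$. So $D^a\pm i$ are surjective, and Lemma \ref{L:onto} applies.
\end{proof}

\section{Other spaces and unbounded potentials}\label{S:other}

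The proofs of Theorems \ref{T:main} and \ref{T:Dirac} use only \eqref{E:complete}, \eqref{E:bounded} and $\|\partial f\|_\cH^2=\cE(f)$. They hold word for word for any strongly local regular Dirichlet form with energy densities. Theorem \ref{T:domain} holds if in addition $\cF$ contains $\one$ and consists of bounded functions, as it does on a compact resistance space.

On resistance spaces one can also dispense with \eqref{E:bounded}. As in \cite{HR}, let $(\cE,\cF)$ be a strongly local regular resistance form \cite{Ki12} on a space $X$ that is separable and locally compact in the resistance metric $R$. By the definition of $R$ we have $|f(x)-f(y)|^2\leq R(x,y)\cE(f)$. Let $\mu$ be a Radon measure giving finite positive mass to all balls $B(x,r)$, and let $\|\cdot\|$ now be the norm of $L_2(X,\mu)$. Write $\mathcal{C}$ for the compactly supported elements of $\FC$. The closure $\widetilde{\cF}$ of $\mathcal{C}$ in the norm $\cE(f)^{1/2}+\|f\|$ is the (complexified) domain of a Dirichlet form with generator $\Delta_\mu$. The space $\HC$ and the derivation $\partial$ are built from $\mathcal{C}$, see \cite[Section 3]{HR}. They satisfy \eqref{E:derivation} and $\|f\omega\|_\cH\leq\sup_X|f|\,\|\omega\|_\cH$ for functions in $\mathcal{C}$. Energy measures need not have densities with respect to $\mu$.

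\begin{theorem}\label{T:resistance}
Suppose that $m:=\inf_{x\in X}\mu(B(x,r))>0$ for some $r>0$. Then the conclusions of Theorems \ref{T:main} and \ref{T:Dirac}, with $\widetilde{\cF}$ and $\Delta_\mu$ in place of $\FC$ and $\Delta_\nu$, hold for every real $a\in\HC$ and every real $V\in L_\infty(X,\mu)$.
\end{theorem}

\begin{proof}
Let $0\neq f\in\mathcal{C}$ and $M=\max_X|f|=|f(x)|$. Because $a$ is real, it cancels from the right hand side of
\begin{equation}\label{E:cancel}
-i\,\partial|f|^2=\overline{f}\,Tf-f\,\overline{Tf},
\end{equation}
and this identity is just the Leibniz rule. Hence $\cE(|f|^2)^{1/2}\leq2M\|Tf\|_\cH$. Choose $y\in B(x,r)$ with $|f(y)|\leq m^{-1/2}\|f\|$. Then
\[M(M-|f(y)|)\leq|f(x)|^2-|f(y)|^2\leq2r^{1/2}M\|Tf\|_\cH,\]
so $M\leq m^{-1/2}\|f\|+2r^{1/2}\|Tf\|_\cH$. The case $a=0$ gives the same bound with $\cE(f)^{1/2}$ in place of $\|Tf\|_\cH$. Since $\|fa\|_\cH\leq M\|a\|_\cH$, we may replace \eqref{E:triangle} by
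\[\big|\,\|Tf\|_\cH-\cE(f)^{1/2}\big|\leq\|a\|_\cH\Big(m^{-1/2}\|f\|+2r^{1/2}\min\big\{\|Tf\|_\cH,\cE(f)^{1/2}\big\}\Big).\]
The graph norms of $T$ and $\partial$ are therefore equivalent on $\mathcal{C}$. Consequently $T$ extends continuously to $\widetilde{\cF}$, and they remain equivalent there. The proofs of Theorems \ref{T:main} and \ref{T:Dirac} used no other information about $a$.
\end{proof}

\begin{remark}
Theorem \ref{T:resistance} contains case (i) of \cite[Theorem 4.1]{HR}, where $X$ is also assumed to be metrically doubling. The cancellation in \eqref{E:cancel} is the one behind the classical diamagnetic inequality, \cite[Theorem 7.21]{LL}. A discrete diamagnetic inequality is used in a similar way in \cite[Section 3]{HKMRS}, to bound a function before comparing its graph energies with and without a magnetic field.
\end{remark}

\end{document}
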